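\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The sharp stability threshold for compactons of\\
BBM-like equations by means of factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the dynamics near the compactons of the BBM-like equations
$u_t+u_x+a(u^n)_x-(u^n)_{xxt}=0$, where $u^n=|u|^{n-1}u$ and $n>1$ is
real. All finite energy data give rise to global weak solutions, and
every such solution conserves the energy. For $a<0$ we prove that the
compacton of speed $c$ is orbitally stable if and only if
\[
|c|>\frac{n-1}{n+3+2\sqrt{(n+1)(n+3)}}\,.
\]
The perturbations may change the support and the sign of the wave, and
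no well-posedness hypothesis is made. The proof turns the
factorization of the travelling wave equation into an exact identity
for arbitrary solutions. For $a>0$ we prove that the compactons are
linearly stable at every speed. We also observe that the kink-like
waves reported for these equations are not weak solutions.
\end{abstract}

\section{Introduction}

Compactons, that is, solitary waves with compact support, were found
by Rosenau and Hyman \cite{RH} in the $K(m,n)$ equations
\begin{equation}
u_t+(u^m)_x+(u^n)_{xxx}=0\,;
\end{equation}
see \cite{RZ,Hyman} for surveys. Their stability is delicate because
the dispersion degenerates at the edges of the support. For related
Korteweg-de Vries type equations there are variational results, which
give orbital stability provided that a suitable flow exists
\cite{GHM}, results on spectral stability \cite{HRS}, and results on
energetic stability under perturbations confined to the support
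\cite{PSKP}.

For the generalized Benjamin-Bona-Mahony (BBM) equation \cite{BBM}
\begin{equation}
u_t+u_x+a\,(u^m)_x-u_{xxt}=0\,,
\end{equation}
whose dispersion is linear, much more is known. The stable and
unstable speeds have been determined for waves moving to the right
\cite{SS} and to the left \cite{KN}, and the critical speeds have
recently been shown to be unstable \cite{JW,Ning}.

Our subject is the BBM-like family $B(m,n)$,
\begin{equation}\label{B}
u_t+u_x+a\,(u^m)_x-(u^n)_{xxt}=0,\qquad m,n>1 .
\end{equation}
Explicit travelling waves were given in \cite{Shang,WH,WZR}. Kuru
\cite{Kuru} obtained them systematically for $m=n$ by factorization,
in particular the compactons $u=\phi_c(x-ct)$ with
\begin{equation}\label{phi}
\phi_c(x)=\left[\frac{2n(c-1)}{(n+1)a}
\cos^2\Big(\frac{n-1}{2n}\sqrt{\frac ac}\;x\Big)\right]^{\frac1{n-1}}
\quad\text{for }|x|\le\ell=\frac{n\pi}{n-1}\sqrt{\frac ca}\,,
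\end{equation}
and $\phi_c=0$ elsewhere. These are nonnegative waves when $a<0$,
$c<0$ and when $a>0$, $c>1$. Travelling waves with $m\ne n$ were
treated later \cite{Kuru2,LL,Saha}. To our knowledge, neither the
solvability of the Cauchy problem for (\ref{B}) nor the stability of
(\ref{phi}) under the time evolution has been established.

Here we construct global weak solutions for all $m,n>1$. For $m=n$ and
$a<0$ we solve the nonlinear stability problem: $\phi_c$ is orbitally
stable for $|c|>c_*$ and unstable for $|c|\le c_*$, where
\begin{equation}\label{cstar}
c_*=\frac{n-1}{n+3+2\sqrt{(n+1)(n+3)}}<\frac13\,.
\end{equation}
For $m=n$ and $a>0$ we prove linear stability for all $c>1$. As usual
for real exponents, $u^n$ means $|u|^{n-1}u$, and likewise for the
exponents $m$ and $1/n$. This is the ordinary power for odd integers
$n$, and for every $n$ on nonnegative solutions.

Several ideas come from earlier work. We complete a square as
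Bogomolny \cite{Bog} did, we pass to a dual functional as in
\cite{Toland}, and we follow the maximum of the solution, as
Constantin and Strauss \cite{CS} did for peakons. The criterion that
we reach and the form of the instability functional are those of
\cite{GSS,BSS}, and we truncate this functional in the spirit of
\cite{Lin}. The theorems of \cite{GSS,BSS} do not apply directly,
since they require a well-posed flow and a twice differentiable
energy. We therefore give all the proofs.

In section 2 we construct the weak solutions and their constants of
motion. In section 3 we use the factorization to measure the distance
from an arbitrary function to the compactons. Section 4 contains the
stability and instability results, and section 5 the conclusions.

\section{Weak solutions and constants of motion}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and
norm of $H^1(\R)$, $\|\cdot\|_k$ for the $L^k$ norm, and
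$\langle\cdot,\cdot\rangle$ for the duality extending the $L^2$
product. The letters $C$ and $\kappa$ denote positive constants. Put
\[
\alpha=\frac1n,\qquad v=u^n,\qquad q=u-v_{xx},\qquad f(u)=u+a\,u^m,
\]
so that $u=v^\alpha$ and (\ref{B}) reads $q_t+f(u)_x=0$. By
homogeneity, for $v_1\neq v_2$,
\begin{equation}\label{mono}
\kappa\,(|v_1|+|v_2|)^{\alpha-1}\le
\frac{v_1^\alpha-v_2^\alpha}{v_1-v_2}\le C\,(|v_1|+|v_2|)^{\alpha-1}.
\end{equation}
The energy is
\begin{equation}
E(u)=\int e\,dx,\qquad e=\frac{|u|^{n+1}}{n+1}+\frac12v_x^2 .
\end{equation}
It bounds $\|v\|_\infty$, because
$|v|^{(3+\alpha)/2}\le C\int|v|^{(1+\alpha)/2}|v_x|\le CE$, and
therefore it also bounds $\|v\|$. By a \emph{weak solution} we mean a
continuous function $u(x,t)$ which satisfies (\ref{B}) in
distributions and whose energy is bounded on bounded time intervals.

\subsection{Arbitrary $m$ and $n$}

Let $u$ be a weak solution, and let $\Delta$ denote the increment
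between two times $t,t'$ in a bounded interval. Then
\begin{equation}\label{incr}
\Delta u-\Delta v_{xx}=-F_x,\qquad F=\int_t^{t'}f(u)\,d\tau,\qquad
|F|\le C|\Delta t| .
\end{equation}
By (\ref{mono}), $\Delta u\,\Delta v\ge\kappa^2(\Delta v)^2$ for some
$\kappa$. We test (\ref{incr}) with $e^{-\kappa|x-y|}\Delta v$ and use
$\kappa|\Delta v\,\Delta v_x|\le
\frac12\big(\Delta u\,\Delta v+(\Delta v_x)^2\big)$. The Cauchy-Schwarz
inequality then gives
\begin{equation}\label{lip}
\sup_y\int_y^{y+1}\big(\Delta u\,\Delta v+(\Delta v)^2
+(\Delta v_x)^2\big)\,dx\le C(\Delta t)^2 .
\end{equation}
In particular, $t\mapsto v(t)$ is locally Lipschitz with values in
$L^\infty$.

Next let $\chi(x)=\chi_1(x/R)$, where $R\geq1$ and $\chi_1$ is a
smooth cutoff equal to $1$ near the origin and nonincreasing in $|x|$.
By convexity, $\Delta e-v\,\Delta u-v_x\Delta v_x$ lies between $0$
and $\Delta u\,\Delta v+(\Delta v_x)^2$, where $v=v(t)$. Testing
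(\ref{incr}) with $\chi v$, we get for fixed $R$ and $t'\to t$
\[
\Delta\!\int\chi e=\Delta t\int f(u)(\chi v)_x-\int\chi'v\,\Delta v_x
+o(\Delta t).
\]
The first integral on the right equals
$\int\chi'\big(vf(u)-\int_0^vf(\tau^\alpha)d\tau\big)$, which is
$O(R^{-1/2})$ since $v\in L^2$. The second is $O(R^{-1/2}|\Delta t|)$
by (\ref{lip}). Thus all the Dini derivatives of $\int\chi e$ are
$O(R^{-1/2})$. Letting $R\to\infty$, we see that $E$ is constant.

To construct a solution with given finite energy data $u_0$, we replace
$v^\alpha$ by $\beta_\epsilon(v)=v(\epsilon^2+v^2)^{(\alpha-1)/2}$,
$0<\epsilon\le1$, which satisfies
\begin{equation}\label{beta}
\alpha(1+v^2)^{(\alpha-1)/2}\le\beta_\epsilon'(v)\le|v|^{\alpha-1}.
\end{equation}
The regularized problem
\[
v_t=-\big(\beta_\epsilon'(v)-\partial_x^2\big)^{-1}\partial_x
f(\beta_\epsilon(v)),\qquad v(0)=u_0^n,
\]
is an ODE in $H^1$ with a locally Lipschitz right-hand side. It
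conserves $\int\big(B_\epsilon(v)+\frac12v_x^2\big)$, where
$B_\epsilon(v)=\int_0^v\tau\beta_\epsilon'(\tau)\,d\tau$. By
(\ref{beta}),
$\kappa\min(v^2,|v|^{1+\alpha})\le B_\epsilon(v)\le|v|^{1+\alpha}$.
As for $E$, this bounds $\|v\|_\infty$ and $\|v\|$ uniformly in $t$
and $\epsilon$, so the regularized solutions are global. The proof of
(\ref{lip}) applies to them uniformly in $\epsilon$. By the
Arzel\`a-Ascoli theorem, a sequence of them converges locally uniformly
on $\R^2$. The term $v_{xxt}$ is linear in $v$, so the limit solves
(\ref{B}). Its energy is bounded by Fatou's lemma and weak lower
semicontinuity. We have proved the following.

\begin{theorem}\label{T1}
Let $m,n>1$ and $a\in\R$. For every $u_0$ of finite energy,
(\ref{B}) has a weak solution on $\R^2$ with $u(0)=u_0$. Every weak
solution conserves $E$.
\end{theorem}

\subsection{$m=n$}

From now on $m=n$ and $a\neq0$. Replacing $u$ by
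$|a|^{1/(n-1)}u(x/\sqrt{|a|},t/\sqrt{|a|})$, which does not change
speeds, we may take $a=\pm1$. The equation becomes
\begin{equation}\label{ham}
q_t+q_x+(\partial_x^3+a\,\partial_x)v=0 .
\end{equation}
Formally $v=\delta E/\delta q$, so this is a Hamiltonian equation. Its
Poisson operator has the form known for $K(n,n)$, where it leads to a
nonlocal momentum \cite{RZ,Hyman}. For $a=-1$ the corresponding
quantity is positive definite:
\begin{equation}
P(u)=\tfrac12\|p\|^2,\qquad p=(1-\partial_x^2)^{-1}q=v+r,\qquad
r=\tfrac12e^{-|x|}*(u-v).
\end{equation}
Indeed, for $a=-1$ a weak solution satisfies
\begin{equation}\label{pt}
p_t=-r_x=(v-p)_x,\qquad p_{xt}=-r_{xx}=u-p .
\end{equation}
The functions $r_x$ and $r_{xx}$ are continuous, so $p$ is $C^1$ in
time with values in $H^1_{\rm loc}$. Put
$G(v)=|v|^{1+\alpha}/(1+\alpha)$. Since $p_xu=G(v)_x+r_x(p-r_{xx})$,
\[
\partial_t\,\tfrac12(p^2+p_x^2)=
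\partial_x\big(G(v)-\tfrac12r_x^2-\tfrac12p^2\big).
\]
The flux is bounded and tends to zero as $|x|\to\infty$ for each $t$.
Multiplying by $\chi$, integrating and letting $R\to\infty$, we find
that \emph{for $a=-1$ every weak solution conserves $P$}.

The phase space will be the set $X$ of finite energy functions which
belong to $H^{-1}$, or equivalently have $p\in H^1$, with the distance
\[
\dist(u_1,u_2)=\|u_1-u_2\|_{H^{-1}}+\|u_1^n-u_2^n\| .
\]
It contains $H^1$. Convergence in $H^1$ implies convergence in $X$,
which in turn implies uniform convergence. The map $u\mapsto p$ is a
bijection from $X$ onto $H^1$, and
\begin{equation}\label{dual}
E(u)=\max_{\psi\in H^1\cap L^{1+\alpha}}
\Big\{(p,\psi)-\int\big(\tfrac12\psi_x^2+G(\psi)\big)\Big\},
\end{equation}
with the maximum attained at $\psi=v$. To see this, take any
$p\in H^1$. The functional in braces is continuous and strictly
concave, and it tends to $-\infty$ at infinity because
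$\|\psi\|\le C(\|\psi\|_{1+\alpha}+\|\psi_x\|_2)$. So it has exactly
one critical point, its maximum. The Euler-Lagrange equation is
$\psi^\alpha-\psi_{xx}=p-p_{xx}$, and testing it with $\psi$ gives the
value $E$. Subtracting two such equations, we obtain
\begin{equation}\label{diff}
\int\big((u_1-u_2)(v_1-v_2)+(v_1-v_2)_x^2\big)=(p_1-p_2,v_1-v_2).
\end{equation}
The case $u_2=0$ shows that a bound on $\|p\|$ gives a bound on $E$.
Then (\ref{mono}) yields $\|v_1-v_2\|\le C\|p_1-p_2\|$. Hence, on
bounded sets, $\dist(u_1,u_2)$ and $\|p_1-p_2\|$ are comparable.

\section{Factorization and the distance to the compactons}

\subsection{Travelling waves}

Let $\phi(x-ct)$, $c\ne0$, be a continuous distributional solution,
and let $\Phi=\phi^n$. Then
\begin{equation}\label{tw0}
c\,\Phi''+a\,\Phi+(1-c)\,\phi=\text{const}
\end{equation}
with a single constant on the whole line, so $\Phi\in C^2(\R)$. We put
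\[
s=|c|,\qquad\omega=|c-1|,\qquad\sigma=\frac{2n}{n-1}>2,\qquad
A=\Big(\frac{2\omega}{1+\alpha}\Big)^{\sigma/2}.
\]
For both ranges of parameters in (\ref{phi}), the compacton is
\begin{equation}\label{Phi}
\Phi(x)=A\cos^\sigma\frac{x}{\sigma\sqrt s}\quad\text{on }
I=(-\ell,\ell),\qquad\Phi=0\quad\text{elsewhere}.
\end{equation}
It is of class $C^2$ and it satisfies, on all of $\R$,
\begin{equation}\label{tw}
s\,\Phi''=\omega\,\Phi^\alpha-\Phi .
\end{equation}
As in \cite{Kuru}, the first integral of (\ref{tw}) factorizes:
\begin{equation}\label{fact}
\big(\Phi'-h(\Phi)\big)\big(\Phi'+h(\Phi)\big)=0,\qquad
h(v)=\sgn(v)\sqrt{\frac{A^{1-\alpha}|v|^{1+\alpha}-v^2}{s}},
\quad|v|\le A .
\end{equation}
The first factor vanishes for $x\le0$ and the second for $x\ge0$. We
will also need the operator
\begin{equation}
L=-s\,\partial_x^2+\omega\alpha\,\Phi^{\alpha-1}-1\quad\text{on }I,
\qquad L\Phi'=0 .
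\end{equation}
If $\xi=\ell-|x|$ is the distance to the edge, then $\Phi$ is
comparable to $\xi^\sigma$ and $\Phi^{\alpha-1}$ to $\xi^{-2}$.

Equation (\ref{fact}) also has solutions which stay at the value $A$
on an interval. The kink-like waves and the compactons on a nonzero
background in \cite[section 4.1]{Kuru} are of this kind. Since
$\Phi''(0)=-A/(\sigma s)\ne0$, their $n$-th powers are not $C^2$, so
they are not distributional solutions of (\ref{B}). The same holds for
the piecewise waves with $n=2$ in \cite[section 4.2]{Kuru}. These are
joined to a constant at a point where $\phi'\ne0$, so that $\Phi'$ or
$\Phi''$ jumps. Obstructions of this type are known for other
equations \cite{DGS,AG}.

\subsection{An exact identity for $a=-1$}

Now $\omega=1+s>1$, and we label the compactons by $\omega$. By
(\ref{tw}), the function $p$ of the compacton is
$p_\omega=\Phi_\omega/\omega$. Let
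\[
J_\omega(\psi)=\int\Big(\frac{s}{2\omega}\psi_x^2+G(\psi)
-\frac{\psi^2}{2\omega}\Big),\qquad d(\omega)=J_\omega(\Phi_\omega).
\]
Completing the square in (\ref{dual}), we get for every $u\in X$
\begin{equation}\label{sq}
\omega P-E\le J_\omega(\psi)+\frac1{2\omega}\|\omega p-\psi\|^2,
\qquad\text{with equality for }\psi=v .
\end{equation}
The profile $\Phi_\omega$ is a critical point of $J_\omega$, and
$\partial_\omega J_\omega(\psi)=\|\psi\|^2/(2\omega^2)$. Therefore
\begin{equation}\label{dprime}
d'(\omega)=\tfrac12\|p_\omega\|^2 .
\end{equation}

Given $u\in X$, we \emph{choose $\omega$ so that $A=\|v\|_\infty$},
and we suppose that this $\omega$ exceeds $1$. Changing the sign of
$u$ if necessary, we have $v(x_0)=A$ at some point $x_0$. Define
\[
\varepsilon=v_x+\sgn(x-x_0)\,h(v),\qquad w=\omega p-v .
\]
Then
\[
J_\omega(v)=\frac s{2\omega}\int\big(v_x^2+h(v)^2\big)
=\frac s{2\omega}\|\varepsilon\|_2^2
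+\frac{2s}\omega\int_0^Ah(\tau)\,d\tau .
\]
The case $v=\Phi_\omega$ shows that the last term is $d(\omega)$.
Together with (\ref{sq}), this gives the basic identity
\begin{equation}\label{id}
\D:=\omega P-E-d(\omega)
=\frac s{2\omega}\|\varepsilon\|_2^2+\frac1{2\omega}\|w\|^2 .
\end{equation}
Its left side depends only on the constants of motion and on the
amplitude. On the right, $\varepsilon$ is the residual of the first
order factors in (\ref{fact}), while $w$ measures the residual of the
second order equation (\ref{tw}):
\begin{equation}\label{weq}
w-w_{xx}=\omega\,v^\alpha-v-s\,v_{xx}.
\end{equation}

Rescaling the integral of $h$, we find
$d(\omega)=K s^{1/2}(1+s)^{\sigma-1}$, where $K>0$ depends only on
$n$. With $\theta=s/(1+s)$, it follows that
\[
4s^2\,\frac{d''}{d}=4(\sigma-1)(\sigma-2)\,\theta^2
+4(\sigma-1)\,\theta-1 .
\]
The right side has positive derivative for $\theta>0$. It vanishes
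when $1/s=2\sigma-3+2\sqrt{(\sigma-1)(2\sigma-3)}$, that is, when $s$
is the number $c_*$ of (\ref{cstar}). Thus
\begin{equation}\label{sign}
d''<0\ \text{ for }s<c_*,\qquad d''=0<d'''\ \text{ for }s=c_*,\qquad
d''>0\ \text{ for }s>c_* .
\end{equation}

\subsection{The distance to the compactons}

We now show that $\D$ controls the distance from $v$ to a translate of
$\Phi=\Phi_\omega$. We use (\ref{weq}) near the crest, where
(\ref{fact}) would allow a plateau, and the first order factors near
the edges, where (\ref{tw}) would allow further humps. Let $\omega$
range over a compact subset of $(1,\infty)$ and let $\D$ be small.

\emph{The crest.} By (\ref{weq}), the function $k=s\,v_x-w_x$ is $C^1$
and $k'=\omega v^\alpha-v-w$. We have $\omega A^\alpha-A=-A/\sigma$,
and $\|v_x\|_2$ is bounded because $J_\omega(v)\le d(\omega)+\D$. So
$k'\le-2\kappa$ on an interval $|x-x_0|\le\rho_0$ of fixed length.
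After a reflection we may assume $k(x_0)\ge0$. If $k\ge0$ on
$[x_0,x_0+\rho]$ with $\rho\le\rho_0$, then integrating $k$ over this
interval gives
\[
\kappa\rho^2+s\big(A-v(x_0+\rho)\big)\le|w(x_0+\rho)-w(x_0)|
\le C\sqrt{\rho\,\D}.
\]
Hence $\rho\le C\D^{1/3}<\rho_0$. It follows that $k$ has a zero $x_1$
with $|x_1-x_0|\le C\D^{1/3}$ and $0\le A-v(x_1)\le C\D^{2/3}$. We
translate so that $x_1=0$ and put $z=v-\Phi$.

\emph{The interior.} Since $h'(v)\to+\infty$ as $v\to0$, we can fix
$\gamma\in(0,A/2)$ such that $h(v)-v$ is increasing on
$[-2\gamma,2\gamma]$. Define $\ell_1\in(0,\ell)$ by
$\Phi(\ell_1)=\gamma$. The functions $z$ and $k_1=k-s\Phi'$ satisfy
\[
s\,z_x=k_1+w_x,\qquad k_1'=\omega(v^\alpha-\Phi^\alpha)-z-w,\qquad
k_1(0)=0,\quad|z(0)|\le C\D^{2/3}.
\]
On $[-\ell_1,\ell_1]$ we have $|v^\alpha-\Phi^\alpha|\le C|z|$ by
(\ref{mono}). Gronwall's inequality gives $|z|\le C\sqrt\D$ there.

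\emph{The edges and the exterior.} For $x\ge\ell_1$ we have
$z_x=-\big(h(v)-h(\Phi)\big)+\varepsilon$. As long as $|z|\le\gamma$,
this implies $(z^2)_x\le-z^2+\varepsilon^2$, so that
\[
z(x)^2+\int_{\ell_1}^xz^2\le z(\ell_1)^2+\|\varepsilon\|_2^2\le C\D .
\]
For small $\D$ the value $|z|=\gamma$ is therefore never reached. The
half line $x\le-\ell_1$ is treated in the same way, and we conclude
that $\|z\|_2^2\le C\D$.

Finally, we subtract (\ref{tw}) from (\ref{weq}) and test with $z$:
\[
\omega\int(v^\alpha-\Phi^\alpha)z+s\|z_x\|_2^2=\|z\|_2^2+(w,z).
\]
This bounds both terms on the left by $C\D$. Moving the origin by
$O(\sqrt\D)$ preserves the bound on $\|z\|_2$, and hence these two
bounds. It changes $z(0)$ by $O(\D^{3/4})$, since
$\|z_x\|_2\le C\sqrt\D$ and $\Phi'(0)=0$. As
$p-p_\omega=(z+w)/\omega$, we have the following result.

\begin{lemma}\label{L1}
Let $u\in X$ satisfy $\max v=\|v\|_\infty=A$, with $\omega$ in a
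compact subset of $(1,\infty)$ and $\D$ sufficiently small. There is a
point $x_1$ such that, if the origin is placed within $O(\sqrt\D)$ of
$x_1$, then $z=v-\Phi_\omega$ satisfies
\[
\|z\|^2+\|p-p_\omega\|^2+\int(v^\alpha-\Phi_\omega^\alpha)\,z\le C\D,
\qquad|z(0)|\le C\D^{2/3}.
\]
\end{lemma}

\section{Stability of the compactons}

There are three cases. In the first two, $a=-1$ and we fix the
compacton with parameter $\omega_0=1-c$, writing $\Phi_0$ and $p_0$
for $\Phi_{\omega_0}$ and $p_{\omega_0}$. Along a weak solution we
define $\omega(t)$ by $A=\|v(t)\|_\infty$ and put
$\zeta(t)=\omega(t)-\omega_0$. This function is continuous by
(\ref{lip}). The definition of $\D$ can be written as
\begin{equation}\label{balance}
\D+\big[d(\omega)-d(\omega_0)-d'(\omega_0)\zeta\big]
=\big[\omega_0P-E-d(\omega_0)\big]+\big[P-d'(\omega_0)\big]\zeta,
\end{equation}
where both brackets on the right are constant in time. While $\zeta$
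and $\D$ are small, Lemma \ref{L1} shows that $v(t)$ is uniformly
close to a translate of $\Phi_0$ or of $-\Phi_0$. For data near the
compacton, continuity in $L^\infty$ excludes the second possibility.

\subsection{$a<0$, $|c|>c_*$}

Let $\delta=\|p(0)-p_0\|$ be small, so that $|\zeta(0)|\le C\delta$.
By (\ref{dprime}), and by (\ref{sq}) with $\psi=\Phi_0$,
\[
|P-d'(\omega_0)|\le C\delta,\qquad
\omega_0P-E-d(\omega_0)\le\tfrac12\omega_0\delta^2 .
\]
Since $d''(\omega_0)>0$, there is a $\zeta_0>0$ such that
(\ref{balance}) gives $\D+\kappa\zeta^2\le C\delta^2+C\delta|\zeta|$
as long as $|\zeta|\le\zeta_0$. We have $\D\ge0$ by (\ref{id}), and so
\[
\D+\zeta^2\le C\delta^2 .
\]
For small $\delta$, the continuity of $\zeta$ extends this bound to
all times. Lemma \ref{L1} and $\|p_\omega-p_0\|\le C|\zeta|$ then give
stability, with a linear dependence on the size of the perturbation.

\begin{theorem}\label{T2}
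Let $m=n>1$, $a<0$ and $c<-c_*$. There are $\delta_0,C>0$ such that
every weak solution of (\ref{B}) with $u(0)\in X$ and
$\dist(u(0),\phi_c)\le\delta_0$ satisfies
\[
\sup_{t\in\R}\ \inf_{y\in\R}\ \dist\big(u(\cdot+y,t),\phi_c\big)
\le C\dist\big(u(0),\phi_c\big).
\]
\end{theorem}

For example, $c_*=1/(5+2\sqrt{15})$ for $n=2$, so the compacton with
$a=c=-1$ on zero background plotted in \cite{Kuru} is stable. If
$\delta=0$, then $\zeta=0$ and $w=0$, and (\ref{pt}) becomes
$p_t+c\,p_x=0$. Thus each of these compactons is the only weak
solution with its initial data.

\subsection{$a<0$, $|c|\le c_*$}

Put $j=1$ if $|c|<c_*$ and $j=2$ if $|c|=c_*$. We first choose the
data. For $\lambda<\omega_0$ close to $\omega_0$, let
\[
p(0)=\mu\,p_\lambda,\qquad\mu=\sqrt{d'(\omega_0)/d'(\lambda)} .
\]
Then $P=d'(\omega_0)$, and $p(0)\to p_0$ as $\lambda\to\omega_0$. The
function $\tau\mapsto J_\lambda(\tau\Phi_\lambda)$, $\tau>0$, has the
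form $b_1\tau^{1+\alpha}-b_2\tau^2$ with $b_1>0$ and is critical at
$\tau=1$, so it is maximal there. By (\ref{sq}) with
$\psi=\mu\Phi_\lambda$, we get $\lambda P-E\le d(\lambda)$. By
(\ref{sign}), $d$ is strictly concave on $(1,\omega_0]$, and therefore
\[
b:=d(\omega_0)-(\omega_0P-E)\ge
d(\omega_0)+(\lambda-\omega_0)d'(\omega_0)-d(\lambda)>0 .
\]

Suppose that some weak solution with these data satisfies
$|\zeta(t)|\le\zeta_0$ for all $t\ge0$. We will reach a contradiction
for a small $\zeta_0$ which does not depend on $\lambda$. In what
follows, $C$, $\kappa$ and the symbols $O$ and $o$ (as $\zeta_0\to0$)
are uniform in $t$ and $\lambda$. From (\ref{balance}) and
(\ref{sign}),
\begin{equation}\label{cone}
0\le\D\le C|\zeta|^{j+1}-b,\qquad
|d'(\omega)-d'(\omega_0)|\ge\kappa|\zeta|^j .
\end{equation}
In particular, Lemma \ref{L1} applies, and $\zeta(t)$ stays away from
zero.

\emph{The moving frame.} The function
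$y\mapsto\int\Phi_0(x-y)p(x,t)\,dx$ is uniformly $C^2$-close to
$\omega_0^{-1}(\Phi_0*\Phi_0)(y-x_1)$. So it has a unique global
maximum $y(t)$, which is nondegenerate. Its derivative at $x_1$ is
$O(\sqrt\D)$ because $p_\omega$ is even, and hence
$y(t)=x_1+O(\sqrt\D)$. By (\ref{pt}) and the implicit function
theorem, $y(t)$ is $C^1$. We place the origin at $y(t)$. In this frame
\begin{equation}\label{frame}
p_t=\nu\,p_x-w_x,\qquad\nu=\dot y+\omega-1,\qquad\int\Phi_0'\,p=0 .
\end{equation}
Differentiating the last relation gives
$\nu\int\Phi_0'p_x=\int\Phi_0'w_x$, so that $|\nu|\le C\sqrt\D$.

\emph{The nonlinear remainder.} Write $\Phi=\Phi_\omega$ and
$z=v-\Phi$, and let $\varphi$ be $\partial_\omega\Phi$ or $|\Phi'|$.
Both functions belong to $H^1$, vanish outside $I$ and are
$O(\xi^{\sigma-1})$. By (\ref{tw}) and (\ref{weq}),
\begin{equation}\label{lin}
(\varphi,w)=\int_I\Big(s\,\varphi'z_x
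+(\omega\alpha\Phi^{\alpha-1}-1)\varphi z\Big)+\omega\int_I\varphi N,
\qquad N=v^\alpha-\Phi^\alpha-\alpha\Phi^{\alpha-1}z .
\end{equation}
We have $|N|\le C\Phi^{\alpha-1}|z|$ by (\ref{mono}). We also have
$\Phi|N|\le C(v^\alpha-\Phi^\alpha)z$, which follows from (\ref{mono})
together with Taylor's formula when $|z|\le\Phi/2$, and together with
the preceding bound otherwise. Splitting $I$ at $\xi=\rho$ and using
Lemma \ref{L1}, we obtain
\[
\int_I|\varphi N|\le C\rho^{\sigma-2}\sup_{0<\xi<\rho}|z|
+\frac{C\D}\rho .
\]
If $\D=0$ then $N=0$. Otherwise we choose $\rho^{2\sigma-1}=\D$. Each
of the two intervals $0<\xi<\rho$ contains a point where
$(v^\alpha-\Phi^\alpha)z\le C\D/\rho=C\rho^{\sigma(1+\alpha)}$. At
that point $|z|\le C\rho^\sigma$, because either $|z|\le\Phi$ or
$(v^\alpha-\Phi^\alpha)z\ge\kappa|z|^{1+\alpha}$. The oscillation of
$z$ on the interval is at most $C\sqrt{\rho\,\D}=C\rho^\sigma$. Hence
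\begin{equation}\label{rem}
\int_I|\varphi N|\le C\,\D^{\frac{2\sigma-2}{2\sigma-1}}=o(\D^{2/3}),
\end{equation}
since $\sigma>2$. This gain over the exponent $2/3$ is what allows us
to include the critical speed.

\emph{The linear terms.} We integrate by parts in (\ref{lin}). There
are no boundary terms, since $\varphi'=O(\xi^{\sigma-2})$. On $I$,
\[
L\,\partial_\omega\Phi=-(1-\partial_x^2)p_\omega,\qquad
L|\Phi'|=2s\,\Phi''(0)\,\delta_{x=0},
\]
where $\delta_{x=0}$ is the Dirac mass. With (\ref{rem}) and the bound
on $z(0)$ in Lemma \ref{L1}, this gives
\begin{equation}\label{two}
(\partial_\omega\Phi,w)=-(p_\omega,z)+o(\D^{2/3}),\qquad
(|\Phi'|,w)=O(\D^{2/3}).
\end{equation}
Now $\partial_\omega p_\omega=(\partial_\omega\Phi-p_\omega)/\omega$
and $z+w=\omega(p-p_\omega)$. Moreover,
$d'(\omega_0)=P=d'(\omega)+(p_\omega,p-p_\omega)+O(\D)$. Therefore
\begin{equation}\label{three}
(\partial_\omega p_\omega,w)=d'(\omega)-d'(\omega_0)+o(\D^{2/3}).
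\end{equation}

We want to freeze the test functions at $\omega_0$. The function
$\Phi_\omega(x)$ is $C^2$ in $(x,\omega)$. Its third derivatives are
$O(\xi^{\sigma-3})$, hence bounded in $L^1(dx)$. So the increment of
any derivative of order at most two between $\omega_0$ and $\omega$ is
$O(|\zeta|)$ in $L^1$ and $o(1)$ in $L^\infty$, and thus
$o(|\zeta|^{1/2})$ in $L^2$. Consequently, replacing $\omega$ by
$\omega_0$ in the test functions of (\ref{two}) and (\ref{three})
costs $o(\sqrt{|\zeta|\D})$.

\emph{The instability functional.} Define
\[
\Psi=\Big(\partial_\omega p_\omega
-\frac{\omega\,d''(\omega)}{A^2}\,|\Phi_\omega'|\Big)
\Big|_{\omega=\omega_0}.
\]
Since $(\partial_\omega p_\omega,p_\omega)=d''(\omega)$ and
$(|\Phi'|,\Phi)=A^2$, we have $(\Psi,p_0)=0$. Hence
$\nu(\Psi,p)=O(|\zeta|\sqrt\D+\D)$. Collecting the estimates,
\[
(\Psi,w-\nu p)=d'(\omega)-d'(\omega_0)
+o\big(\D^{2/3}+\sqrt{|\zeta|\D}\,\big)
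+d''(\omega_0)\,O(\D^{2/3}).
\]
By (\ref{cone}) the errors are $o(|\zeta|^j)$; for $j=2$ we use here
that $d''(\omega_0)=0$. We fix $\zeta_0$ so small that they are at
most half of the main term. The main term is continuous in $t$ and
bounded away from zero. So $(\Psi,w-\nu p)$ has a fixed sign, and its
modulus is at least some $b_0>0$ for all $t\ge0$.

Derivatives of functions in $C_c^\infty(\R)$ are dense in $H^1$,
because the integral of a test function can be removed with a multiple
of $R^{-1}\chi_1(x/R)$, whose norm tends to zero. As $w-\nu p$ is
bounded in $H^1$, we can choose $Y\in C_c^\infty$ with
$|(Y'-\Psi,w-\nu p)|\le b_0/2$ for all $t\ge0$. By (\ref{frame}),
\[
\frac d{dt}(Y,p)=(Y',w-\nu p),
\]
so $|(Y,p)|\to\infty$. This is impossible, because $\|p\|^2=2P$ is
constant. Hence $|\zeta(t)|>\zeta_0$ at some time, and the instability
is visible in the amplitude itself.

\begin{theorem}\label{T3}
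Let $m=n>1$, $a<0$ and $-c_*\le c<0$. There are $\epsilon_0>0$ and
data $u_0\in X$ with $\dist(u_0,\phi_c)$ arbitrarily small such that
every weak solution of (\ref{B}) with $u(0)=u_0$ satisfies
\[
\big|\,\|u(t)\|_\infty-\|\phi_c\|_\infty\big|\ge\epsilon_0
\quad\text{for some }t>0 .
\]
\end{theorem}

\subsection{$a>0$}

Here $a=1$, $s=c>1$ and $\omega=c-1$. The momentum associated with
(\ref{ham}) is now indefinite, so the preceding method is not
available. We will use instead a constant of motion of the linearized
equation. In the frame moving with speed $c$, equation (\ref{ham})
reads $q_t=(\omega q-v-v_{xx})_x$, and the compacton is
$q_c=(\Phi+\Phi'')/\omega$.

Let $\eta\in H^{-1}(\R)$, and let $v_\epsilon$ correspond to
$q=q_c+\epsilon\eta$. By (\ref{diff}) and (\ref{mono}), the quotients
$z_\epsilon=(v_\epsilon-\Phi)/\epsilon$ are bounded in $H^1$ and
$\int(|v_\epsilon|+\Phi)^{\alpha-1}z_\epsilon^2\le C$. So every weak
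limit $z$ as $\epsilon\to0$ vanishes outside $I$ and solves
\begin{equation}\label{Z}
-z''+\alpha\Phi^{\alpha-1}z=\eta\ \text{ in }I,\qquad z\in H_0^1(I).
\end{equation}
By Hardy's inequality and the Lax-Milgram lemma, (\ref{Z}) has a
unique solution $z=Z\eta$, which we extend by zero. The operator
$Z:H^{-1}\to H^1$ is bounded, symmetric and nonnegative. The
linearized equation on the whole line is therefore
\begin{equation}\label{LE}
\eta_t=g',\qquad g=\omega\eta-z-z'',\qquad z=Z\eta,
\end{equation}
and $g=Lz$ on $I$. On the space of those $\eta$ for which $g\in L^2$
we define
\begin{equation}
Q(\eta_1,\eta_2)=\langle g_1,g_2\rangle+\langle g_1,z_2\rangle
+\omega^{-1}\langle g_1',Zg_2'\rangle .
\end{equation}
This form is symmetric, because
$\langle g_1,z_2\rangle=\langle Lz_1,z_2\rangle$.

Let $\eta\in C^1(\R;H^{-1})$ solve (\ref{LE}). Then $g$ and $g'$ are
continuous in $H^{-1}$, so $g$ is continuous in $L^2$. We claim that
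$Q(\eta,\eta)$ and $\langle\eta,\Phi\rangle$ are constant. By
mollification in time, we may assume that $\eta$ and $g$ are smooth in
$t$. Put $k=\omega g-z_t'$. Then $k'=g_t+z_t$, so $k\in H^1$. Since
$Zg'=z_t$,
\[
Q(\eta_t,\eta)=\langle g_t+z_t,g\rangle
-\omega^{-1}\langle g_t,z_t'\rangle
=\omega^{-1}\big(\langle k',k\rangle+\langle z_t,z_t'\rangle\big)=0 .
\]
Also $\langle\eta_t,\Phi\rangle=-\langle Lz,\Phi'\rangle=0$. This
proves the claim.

If $z\in H_0^1(I)$ and $z(0)=0$, then $\langle Lz,z\rangle\ge0$.
Indeed, for $z\in C_c^\infty(I\setminus\{0\})$ the relation $L\Phi'=0$
gives the factorized form
\[
\langle Lz,z\rangle=s\int\Big(z'-\frac{\Phi''}{\Phi'}\,z\Big)^2,
\]
and the general case follows by density. Hence
$Q(\eta,\eta)\ge\|g\|_2^2$ whenever $z(0)=0$.

The remaining direction is $\eta_0=\partial_cq_c$, for which
$z_0=\partial_c\Phi$, $g_0=-q_c$ and $Zg_0'=-\Phi'$. Thus
\[
Q(\eta,\eta_0)=-\langle g+z,q_c\rangle
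+\omega^{-1}\langle g,\Phi''\rangle
=-\omega^{-1}\langle g+z+z'',\Phi\rangle=-\langle\eta,\Phi\rangle .
\]
In particular $Q(\eta_0,\eta_0)=-E'$, where $E'=dE(\phi_c)/dc$. By
(\ref{Phi}), the two terms of $E(\phi_c)$ are positive multiples of
$(c-1)^{\sigma-1}c^{1/2}$ and $(c-1)^\sigma c^{-1/2}$, so $E'>0$.
Since $z_0(0)=dA/dc\ne0$, at each time we can choose $\tau$ with
$z(0)=\tau z_0(0)$. Applying the lower bound for $Q$ to
$\eta-\tau\eta_0$, we get
\[
\|g+\tau q_c\|_2^2+E'\tau^2\le Q(\eta,\eta)
+2\tau\langle\eta,\Phi\rangle .
\]
So $\tau$ and $\|g\|_2$ are bounded in terms of the two constants of
motion.

It remains to recover $\eta$ from $g$. The operator
$L:H^1_0(I)\to H^{-1}(I)$ is a compact perturbation of the isomorphism
$L+1$, so it has closed range. Its kernel is spanned by $\Phi'$: if
$Lz=0$, then the Wronskian $z'\Phi'-z\Phi''$ is constant, and it must
vanish for $z'$ to be square integrable at the edges. Hence
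$\|z-y\Phi'\|\le C\|g\|_2$ for some $y\in\R$. Since
$\omega(\eta-y\,q_c')=g+(1+\partial_x^2)(z-y\Phi')$, we arrive at the
following result.

\begin{theorem}\label{T4}
Let $m=n>1$, $a=1$ and $c>1$. Every solution
$\eta\in C^1(\R;H^{-1})$ of the linearized equation (\ref{LE})
satisfies, for all $t\in\R$,
\[
\|\eta_t(t)\|_{H^{-1}}+\inf_{y\in\R}\|\eta(t)-y\,q_c'\|_{H^{-1}}
\le C\big(\|\eta_t(0)\|_{H^{-1}}+\|\eta(0)\|_{H^{-1}}\big),
\]
where $C$ depends only on $n$ and $c$. In particular, the linearized
operator has no eigenvalue with nonzero real part in $H^{-1}$. By
scaling, the same holds for every $a>0$.
\end{theorem}

\section{Conclusions}

The factorization which produces the compactons of the BBM-like
equations also controls the solutions near them. We have built global
weak solutions of all the $B(m,n)$ equations. For $m=n$ and $a<0$ we
have shown that the compacton is orbitally stable exactly when
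$|c|>c_*$, the critical speed being unstable. Both statements hold for
every weak solution, so they do not depend on uniqueness for the
general Cauchy problem, which we have not proved. For $a>0$ our result
is only linear: the compactons are linearly stable at all speeds, and
their nonlinear stability remains open. The stability problem for
$m\ne n$, where the Hamiltonian form (\ref{ham}) is lost, is open as
well.

\end{document}
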